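# Vertex functions with descendents and nonabelian stable envelopes: a proof by residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, finite-dimensional proof of Okounkov's theorem identifying vertex functions with descendents with Mellin–Barnes integrals of nonabelian elliptic stable envelopes. The gauge group is any connected reductive group, and the fixed loci may be singular and non-isolated.

## 1 Introduction

### 1.1 Integrals and series

**1.1.1.** Let $0<|q|<1$, $\phi(y)=\prod_{n\ge0}(1-q^ny)$ and $\vartheta(y)=\phi(qy)\phi(1/y)$. For $|\hbar|<|a|<1$ and $|z|<1$, shrinking the circle past the poles $y=q^da$ gives
$$
\oint_{|y|=1}\frac{\vartheta(y/za)}{\phi(a/y)\,\phi(\hbar y/a)}\frac{dy}{2\pi i y}
=\frac{\vartheta(1/z)}{\phi(q)\phi(\hbar)}\sum_{d\ge0}\frac{(\hbar;q)_d}{(q;q)_d}\,z^d .
$$
The series counts quasimaps to the symplectic reduction of $T^*\mathbb C$ by $\mathbb C^\times$. The numerator of the integrand is an elliptic cohomology class of the quotient stack.

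**1.1.2.** Theorem 3 of [O] extends this identity to general symplectic reductions, with the nonabelian stable envelope as the numerator. The integral solutions and the monodromy formula of [O] are its corollaries. It is the result we reprove, as Theorem 1 below.

The proof in [O, §3.4] is the only one we know in this generality. It compares quasimaps with two infinite-dimensional stacks of arcs, using cosection localization and estimates along a stratification of the unstable jets. It also relies on the way the stable envelope is constructed.

We use none of this. Our argument applies to any elliptic class with the right automorphy and support. Theorems 1 and 2 of [O], on existence and uniqueness of stable envelopes, are neither used nor reproved.

### 1.2 The method

We expand the integral in residues without moving the contour.

1. A residue is defined as an integral over a toric orbifold. For an integrand with Gaussian decay, the residue theorem follows from Brion's formula and Fubini's theorem.
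2. A convergence factor supplies the Gaussian decay.
3. One homotopy concentrates each residue on a locus of fixed quasimaps. This evaluates the residue, kills the spurious poles, and allows the convergence factor to be removed.

### 1.3 Earlier work

A proof by residues is suggested in [O, §3.3.12] and carried out for $T^*\mathrm{Gr}(k,n)$ in the Appendix there. For Mellin–Barnes integrals attached to quiver varieties, see [AO, AFO]. Aleshkin and Liu treat gauge groups of rank one in K-theory [AL1] and tori in cohomology [AL2]. Zhou [Z] abelianizes vertex functions when the fixed points are isolated. Ontani [On] gives residue formulas for critical loci, assuming that poles coming from roots avoid the contributing points.

Our residues are those of Jeffrey and Kirwan [JK], in their toric form [SV]. The passage to the maximal torus follows Martin [Ma], and fixed quasimaps are described as in [O, W]. Two ideas come from [O]: the use of the function $\langle\mu(x),\xi\rangle$ against spurious poles, and the matching of automorphy factors in §4.3.2. Lemma 4.2 is a variant of a step in [HLS, Lemma 5.4].

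## 2 Vertex functions and elliptic classes

### 2.1 Quasimaps

**2.1.1.** Let $G$ be a connected reductive group, normal in a reductive group $\widetilde G$ with quotient $G_{\rm Aut}$. Let $\widetilde G$ act on a smooth affine symplectic variety $X$, scaling the form by a character $\hbar$. Let
$$
\mu:X\to N=\hbar^{-1}\otimes\mathfrak g^\vee
$$
be an equivariant moment map for $G$, and let $Y=\mu^{-1}(0)$. Stability is defined by an equivariant line bundle $\mathscr L$.

As in [O, §3.1.5], we assume that $G$ acts freely on $Y_{\rm sst}$ and that $TX=T^{1/2}X+\hbar^{-1}(T^{1/2}X)^\vee$. We do not need Kirwan surjectivity. The quotient $M=Y_{\rm sst}/G$ is smooth, and $TM=TX-\mathfrak g-N$ has the polarization $T^{1/2}M=T^{1/2}X-\mathfrak g$.

We extend $\phi$, $\vartheta$, $\wedge(w)=1-w$ and the Euler class $e$ multiplicatively to K-theory, and put
$$
\Gamma_M=\phi(-qT^\vee M),\qquad \Gamma'=\phi\big(-q(TX-\mathfrak g+N^\vee)^\vee\big).
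$$

**2.1.2.** Let $\mathsf{QM}_\circ$ be the space of quasimaps from $\mathbb P^1$ to $M$ that are nonsingular at $\infty$, see [CKM]. The group $\mathbb C^\times_q$ acts on $T_0\mathbb P^1$ with weight $q$. Put
$$
\widehat{\mathscr O}_{\rm vir}=\mathscr O_{\rm vir}\otimes\Big(\mathscr K_{\rm vir}\,\frac{\det \mathrm{ev}_\infty^*T^{1/2}M}{\det \mathrm{ev}_0^*T^{1/2}M}\Big)^{1/2}. \tag{1}
$$
For classes $\rho$ on $[X/G]$ and $\beta$ on $M$, the vertex with descendents is
$$
\langle\rho,\mathsf{VwD}(\beta)\rangle=\chi\big(\mathsf{QM}_\circ,\ z^{\deg}\,\widehat{\mathscr O}_{\rm vir}\otimes \mathrm{ev}_0^*\rho\otimes \mathrm{ev}_\infty^*\beta\big).
$$
It is defined by localization, and is a series in $z$ about a point $0_{\mathscr L}$ at infinity of the Kähler torus. We evaluate it at a semisimple $t\in\widetilde G$. Since we are comparing meromorphic functions, we may take $t$ *generic*: no eigenvalue of $t$ in a representation of $G_{\rm Aut}$ is $q^k$ with $k\neq0$.

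### 2.2 Elliptic classes

**2.2.1.** We need only the local description of elliptic cohomology for $\mathbb C^\times/q^{\mathbb Z}$, see [Gr, Ga]. Let $D\subset\widetilde G$ be diagonalizable and $s\in D$. Let $D_s$ be the common kernel of the characters with $w(s)\in q^{\mathbb Z}$. The completed stalk at $s$ of elliptic cohomology with supports in $Y$ is the completion of
$$
H^\bullet_D(X^{D_s},X^{D_s}\setminus Y).
$$
In this stalk, the elliptic Thom class of $N$ is the ordinary Thom class of $N^{D_s}$ times $\vartheta(N)/e(N^{D_s})$. Here and below, functions on $D$ are evaluated at $se^u$ and expanded in $u$, and Euler classes are evaluated at $u$.

**2.2.2.** Let $\bar\gamma$ be a section over $X$ of the sheaf $\mathscr S_\#$ of [O]. It may have poles in $z$ and in the variables of $G_{\rm Aut}$, and we stay away from them. The definition of $\mathscr S_\#$ gives two properties.

*Automorphy.* At a $D$-fixed point, $\bar\gamma$ is a function on $D$. For every cocharacter $\sigma$ of $D\cap G$,
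$$
\bar\gamma(sq^\sigma)=z^\sigma J_\sigma(T^{1/2}X)\,\bar\gamma(s),\qquad 
J_\sigma(E)=\prod_{w\in E}q^{-k(k+1)/2}\,\hbar^{-k/2}\,w(s)^{-k}, \tag{2}
$$
where $k=\langle w,\sigma\rangle$.

*Support.* The class $\bar\gamma$ vanishes on $X\setminus Y$. Hence each of its germs lifts to cohomology with supports in $Y$. We fix such lifts arbitrarily.

On $X_{\rm sst}$, the lift is the Thom class of $N$ times a class $\gamma$ on $M$, which we call the *restriction* of $\bar\gamma$. Since $\mathfrak g$ is self-dual, $\vartheta(N)$ has the automorphy factor $J_\sigma(\mathfrak g)$. So the factor of $\gamma$ is $z^\sigma J_\sigma(T^{1/2}M)$.

By definition, the stable envelope $\mathsf{Stab}_\#(\gamma)$ is a section $\bar\gamma$ that restricts to $\gamma$. We omit the pullback to K-theory from the notation.

### 2.3 Test classes

**2.3.1.** The identity of [O] is understood through pairing with test classes $\rho$, and the pairing is an integral over a compact group [O, §3.3.11]. We make the range of this definition explicit.

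Let $p\in X$ be a $t$-fixed point with closed $G$-orbit, stabilizer $H$ and normal space $V$. Luna's slice theorem [Lu] identifies $[X/G]$ with $[V/H]$, compatibly with $t$, over analytic neighborhoods of the images of $p$ and $0$ in the affine quotients. We call this the *chart*. It contains the null cone of $V$ and may be taken star-shaped, so bundles on it are determined topologically by their fibers at $p$. For linear $X$, take $p=0$, $V=X$ and $H=G$.

Suppose that $t$ normalizes a compact form $H_c$. Let $V^+\subset V$ be a subspace stable under $H$ and $t$, such that
$$
\text{all eigenvalues of } tH_c \text{ on } (V^+)^\vee,\ qV^\vee,\ qN \text{ have absolute value} <1. \tag{3}
$$
A class $\rho$ is a *test class* if its support lies in $V^+$ in the chart and meets no other fiber over a $t$-fixed point of $\operatorname{Spec}\mathbb C[X]^G$. Finite sums of test classes are handled by linearity.

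By the Thom isomorphism, $\rho=\rho^+[\mathscr O_{V^+}]$ in the chart, for a virtual character $\rho^+$. The trace of $t$ on $\chi(X,\rho\otimes\beta)^G$ is
$$
\langle\rho,\beta\rangle=\int_{tH_c}\frac{\rho^+\,\beta|_p}{\wedge((V^+)^\vee)} ,
$$
with Haar measure of mass one. The same formula defines the pairing for meromorphic $\beta$.

**2.3.2.** This covers both kinds of test classes used in [O]. The compactly supported classes of the proof there have $V^+=0$. The polynomial descendents of the Appendix have $V^+=X$, and (3) is the convergence condition imposed there. Some such condition is necessary: the integral in §1.1.1 jumps when $|a|$ crosses $1$.

### 2.4 The theorem

**Theorem 1** (Okounkov). *Let $\bar\gamma$ be a section of $\mathscr S_\#$ with restriction $\gamma$, for instance $\bar\gamma=\mathsf{Stab}_\#(\gamma)$. Let $\rho$ be a test class. For $z$ in a neighborhood of $0_{\mathscr L}$, the vertex converges and*
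$$
\langle\rho,\mathsf{VwD}(\gamma\otimes\Gamma_M)\rangle=\hbar^{\frac14\dim M}\,\langle\rho,\bar\gamma\otimes\Gamma'\rangle. \tag{4}
$$

In [O], the insertion on the left is written as the product of $\vartheta(N)\gamma$ and $\Gamma_M/\vartheta(N^\vee)$. This is $\gamma\otimes\Gamma_M$ times the constant $\pm\hbar^{\dim\mathfrak g}$. The prefactor printed there is $\hbar^{-\frac14\dim M}$. With the conventions above, the prefactor in (4) is forced by the case $G=1$, where $\widehat{\mathscr O}_{\rm vir}=\mathscr K_X^{1/2}=\hbar^{\frac14\dim X}$.

## 3 Residues on a torus

### 3.1 Definition and an estimate

**3.1.1.** Let $A$ be a torus with Lie algebra $\mathfrak a$ and compact form $A_c$. For $y\in A$, define $\ell(y)\in\mathfrak a_{\mathbb R}$ by $|y^w|=|q|^{\langle w,\ell(y)\rangle}$, and put $\|y\|=\|\ell(y)\|$. Consider
$$
f=\frac{h}{\prod_i\phi(a_i)},\qquad a_i=c_i\,y^{-w_i},\quad 0<|c_i|<1, \tag{5}
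$$
with finitely many factors and with $h$ holomorphic on $A$. The hyperplanes spanned by the $w_i$ cut $\mathfrak a_{\mathbb R}^\vee$ into open chambers. Fix a vector $\eta$ in one of them.

Let $U_y$ be the $A$-module with a weight $w_i$ for each $i$ such that $\phi(a_i(y))=0$. Since $|c_i|<1$,
$$
\langle w,\ell(y)\rangle>0\quad\text{for every weight } w \text{ of } U_y. \tag{6}
$$
So $U_y/\!\!/_\eta A$ is a compact toric orbifold, possibly empty. Power series on $\mathfrak a$ define cohomology classes on it, and we set
$$
\operatorname{Res}_y f=\int_{U_y/\!\!/_\eta A} f(ye^u)\,e(U_y).
$$
This depends only on the chamber of $\eta$. A factor common to the numerator and the denominator may be cancelled, because $w_i(u)$ is the class of a coordinate hyperplane.

**3.1.2.** Call $y$ a *corner* if the $w_i$ with $a_i(y)\in q^{\mathbb Z}$ span $\mathfrak a_{\mathbb R}^\vee$. Only corners have nonzero residues, and there are finitely many of them modulo $q^{\operatorname{cochar}A}$.

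For a module $E$, put
$$
Q_E(y)=\tfrac12\big|\log|q|\big|\sum_{w\in E}\max(\langle w,\ell(y)\rangle,0)^2 .
$$
Let $Q$ be this function for the module with weights $w_i$. The product formula for $\phi$ gives $\log|\phi(E^\vee)|\le Q_E+O(1+\|y\|)$.

At corners, the values $a_i(y)$ lie in finitely many $q^{\mathbb Z}$-orbits. Hence the opposite inequality holds for $\prod\phi(a_i(ye^u))/e(U_y)$ on a ball $|u|\le\delta$ of fixed radius. Only finitely many orbifolds occur, so Cauchy's estimates give
$$
|\operatorname{Res}_yf|\le C^{1+\|y\|}\,e^{-Q(y)}\sup_{|u|\le\delta}|h(ye^u)| . \tag{7}
$$

### 3.2 The residue theorem

**Proposition 3.1.** *Suppose that the $w_i$ generate $\mathfrak a_{\mathbb R}^\vee$ as a cone, and that $\log|h|\le Q-c\|y\|^2+C$ with $c>0$. Then*
$$
\int_{A_c}f=\sum_y\operatorname{Res}_yf. \tag{8}
$$

*Proof.* We prove (8) for three classes of functions in turn.

*(a) $f=y^\lambda/\prod(1-a_i)$, with $\lambda$ in the chamber of $\eta$.* The integral is the sum of $\prod c_i^{k_i}$ over the lattice points of the polyhedron $\{k_i\ge0,\ \sum k_iw_i=\lambda\}$. By Brion's formula [Br, Ba], the generating function of a rational polyhedron without lines is the sum of those of its vertex cones.

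The vertices correspond to bases $\{w_i\}_{i\in I}$ whose cone contains $\eta$. Such a vertex contributes
$$
\frac1{|\det w_I|}\sum_{y:\ a_i(y)=1,\ i\in I}\ \frac{y^\lambda}{\prod_{j\notin I}(1-a_j(y))}.
$$
For generic $c_i$, this is (8).

For arbitrary $c_i$, perturb them to $c_ie^{b_i}$. By Atiyah–Bott localization, the residues near a point $y$ add up to an equivariant integral over $U_y/\!\!/_\eta A$ with parameters $b_i$. It tends to $\operatorname{Res}_yf$ as $b\to0$.

*(b) $f=y^\lambda/\prod\phi(a_i)$, with any $\lambda$.* Write $y^\lambda=\mathrm{const}\cdot y^{\lambda'}\prod a_i^{k_i}$, with $k_i\ge0$ and $\lambda'$ in the chamber. Insert the partial fraction expansions
$$
\frac{a^k}{\phi(a)}=\frac1{\phi(q)}\sum_{d\ge0}\frac{(-1)^dq^{d(d+1)/2-dk}}{(q;q)_d}\ \frac1{1-q^da}.
$$
This writes $f$ as a combination of the functions $y^{\lambda'}/\prod(1-q^{d_i}a_i)$, with absolutely summable coefficients. Part (a) applies to each of them.

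Their nonzero residues are bounded in number and in size, uniformly in $d$. Indeed, at such a point $\lambda'$ lies in the cone of the weights of $U_y$, so $|y^{\lambda'}|\le1$ by (6). The factors that do not vanish at $y$ are bounded away from zero. So we may sum over $d$.

*(c) General $h=\sum h_\lambda y^\lambda$.* For any $R>0$, Cauchy's inequality gives
$$
|h_\lambda y^\lambda|\le|q|^{R\|\lambda\|}\sup_{\|y'/y\|\le R}|h(y')| .
$$
By (7) and the hypothesis on $h$, the residues of $h_\lambda y^\lambda/\prod\phi(a_i)$ are absolutely summable over all pairs $(\lambda,y)$. So we may sum (b) over $\lambda$. $\square$

## 4 Proof of Theorem 1

### 4.1 The integral as a sum of residues

**4.1.1.** We work in the chart. Both sides of (4) are averages, over the components of $tH$, of the same expressions for the Galois cover $[V/H^\circ]$. So we may assume that $H$ is connected.

Let $A_c$ be a maximal torus in the centralizer of $t$ in $H_c$, and let $A$ be its complexification. Let $D$ be the algebraic group generated by $t$ and $A$, and put $W=N_H(tA)/A$. The semisimple $H$-conjugacy classes in $tH$ are the $W$-orbits in $tA$. Weyl's integration formula gives
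$$
\langle\rho,\bar\gamma\otimes\Gamma'\rangle=\frac1{|W|}\int_{tA_c}f,\qquad f=\rho^+\,\bar\gamma\,\Phi, \tag{9}
$$
where
$$
\Phi=\frac{\wedge((\mathfrak h/\mathfrak a)^\vee)\,\phi(q\mathfrak h^\vee)}{\wedge((V^+)^\vee)\,\phi(qV^\vee)\,\phi(qN)} .
$$
If $t$ acts on $H$ by an outer automorphism, see [BtD, IV.4] and [We] for these facts.

We identify $tA$ with $A$. By (3), the function $f$ has the form (5), with $Q=Q_V+Q_{\mathfrak g}$.

By (2), the quadratic growth of $\log|\bar\gamma|$ is at most $Q_{T^{1/2}X}+Q_{(T^{1/2}X)^\vee}=Q_{TX}$. Since $T_pX+\mathfrak h=V+\mathfrak g$, the numerator $h$ of $f$ satisfies
$$
|h(s)|\le C_z\,C^{\|s\|}\,|z|^{\ell(s)}\,e^{Q(s)}. \tag{10}
$$
Here $|z|^\ell$ extends $|z^\sigma|$ to real cocharacters. The constant $C$ is independent of $z$, and $C_z$ is locally bounded in $z$.

**4.1.2.** Let $\theta$ be the character of $H$ on $\mathscr L|_p$. It may lie on a wall for $A$, and then $z$ does not damp $f$ along that wall. This is why we need a convergence factor.

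Choose characters $\nu_0,\dots,\nu_{\dim A}$ of $D$ that generate $\mathfrak a_{\mathbb R}^\vee$ as a cone and are in general position in the following sense. Modulo any subspace spanned by $\theta$ and some weights of $V\oplus\mathfrak g$, every subset of the $\nu_j$ is either independent or spanning. Put
$$
\psi_n=\prod_j\phi(q^n/\nu_j)^{-1},\qquad n\gg0 .
$$
Include the $\nu_j$ among the weights $w_i$, and take $\eta$ in a chamber whose closure contains $\theta$. The set of corners does not depend on $n$.

The new factors add at least $c\|s\|^2$ to $Q$, so Proposition 3.1 applies to $\psi_nf$. Near the corners, these factors are bounded below uniformly in $n$, once their vanishing linear forms are removed. Therefore (7) and (10) give
$$
\int_{tA_c}\psi_nf=\sum_s\operatorname{Res}_s(\psi_nf),\qquad |\operatorname{Res}_s(\psi_nf)|\le C_z\,C^{\|s\|}\,|z|^{\ell(s)}, \tag{11}
$$
with constants independent of $n$.

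### 4.2 One residue

**4.2.1.** Fix a corner $s$. For a $D$-module $E$, let $E_k$ be the eigenspace of $s$ with eigenvalue $q^k$. Write $E_{\mathbb Z}$, $E_{>0}$ and so on for the corresponding sums. Thus $E_{\mathbb Z}=E^{D_s}$.

Since $t$ is generic, the exponent in $w(s)=q^k$ depends only on $w|_A$. So there is a rational cocharacter $\sigma$ of $A$ with weight $k$ on every $E_k$.

The poles of $\psi_nf$ at $s$ give
$$
U_s=V_s\oplus\Xi\oplus R,\qquad V_s=V_0^+\oplus V_{>0},\quad \Xi=(N^\vee)_{>0},
$$
where $R$ is the sum of those $\nu_j$ whose factor is singular at $s$. By (6), $V_s$ lies in the null cone, and hence in the chart. By equivariance, $\mu(V_s)\subset N_{\ge0}$. So $\langle\mu(x),\xi\rangle=0$ on $V_s\oplus\Xi$.

The algebra $\mathfrak p=\mathfrak h_{\ge0}$ is parabolic in $\mathfrak h_{\mathbb Z}$. Choose a Borel subalgebra $\mathfrak b=\mathfrak a\oplus\mathfrak n\subset\mathfrak p$, with connected group $B$. The numerator of $\Phi$ is divisible by $e(\mathfrak p/\mathfrak a)$, so
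$$
\Psi=\Phi\,e(V_s)\,e(\Xi)/e(\mathfrak n)
$$
is regular at $u=0$.

Fix Hermitian metrics invariant under a maximal compact subgroup of $HD$ that contains the one of $D$. They give an antilinear isomorphism $\xi\mapsto\xi^*$ from $\Xi$ to $N_{<0}$. Put
$$
\mathrm{Crit}=\{(x,\xi)\in V_s\oplus\Xi:\ \mu(x)=0,\ \xi\in\mathfrak h,\ \xi x=0\}.
$$

**Lemma 4.1.** *The projection $V_s\oplus\Xi\to V_{\mathbb Z}$ is $A_c$-equivariantly homotopic, within the chart, to a map $\kappa$ with $\kappa^{-1}(Y)=\mathrm{Crit}$. The straight-line homotopy from $\mu\circ\kappa$ to $\mu(x)+\xi^*$ has no zeros outside $\mathrm{Crit}$.*

*Proof.* Take the gradient of $\operatorname{Re}\langle\mu(\cdot),\xi\rangle$ on $V_{\mathbb Z}$, and multiply it by a positive invariant function to make it complete on the chart. Let $\kappa(x,\xi)$ be the time-one flow of $x$.

The function $\operatorname{Re}\langle\mu,\xi\rangle$ starts at $0$. It becomes positive unless $x$ is critical, in which case $x$ does not move. So $\kappa(x,\xi)\in Y$ exactly when $x$ is critical and lies in $Y$.

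The differential of $\langle\mu,\xi\rangle$ at $x\in Y$ is $D_s$-invariant and vanishes along the $G$-orbit. Hence it vanishes on $V_{\mathbb Z}$ only if it vanishes on $T_xX$. By the definition of a moment map, this means that $\xi$ stabilizes $x$. Stabilizers of points of the slice lie in $H$, so the first claim follows.

At time $\tau>0$, the real part of the pairing of the straight-line homotopy with $\xi$ is at least $\tau|\xi|^2$. At a zero we therefore have $\xi=0$, and then $\mu(x)=0$. $\square$

**4.2.2.** The real moment map on $V\oplus N^\vee$ is $\mu_{\mathbb R}(v)(a)=(av,v)$, for $a\in\mathfrak h$. We use the Kempf–Ness theorem in the form of [Ki]. A point with $\mu_{\mathbb R}=\theta$ is semistable, and a stable orbit meets $\mu_{\mathbb R}^{-1}(\theta)$ in one orbit of the compact group.

**Lemma 4.2.** *If $(x,\xi)\in\mathrm{Crit}$ and $\mu_{\mathbb R}(x,\xi)=\theta$, then $\xi=0$ and $x\in Y_{\rm sst}$.*

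*Proof.* The operator $\xi$ kills $v=(x,\xi)$. So its adjoint $\xi^\dagger\in\mathfrak h$ satisfies
$$
|\xi^\dagger v|^2=([\xi,\xi^\dagger]v,v)=\theta([\xi,\xi^\dagger])=0 .
$$
In particular $[\xi^\dagger,\xi]=0$. But $\xi$ is nilpotent, because its $\sigma$-weights are positive. Hence $\xi=0$ and $\mu_{\mathbb R}(x)=\theta$. $\square$

**4.2.3.** On $V_s\oplus\Xi$, the map $\mu_{\mathbb R}$ takes values in $\mathfrak h_{\mathbb Z}^\vee$. It is determined by its restrictions to $\mathfrak a$ and to the opposite of $\mathfrak n$, so we view it as a map to $\mathfrak a^\vee_{\mathbb R}\oplus\mathfrak n$. We extend it to $U_s$ by adding $\sum|r_j|^2\nu_j$ for $r\in R$. It is proper by (6).

Write $\mathrm{Th}(\cdot)$ for the pullback of the ordinary Thom class along an equivariant map. The class $\mathrm{Th}(\mu_{\mathbb R}-\eta)$ has two factors. The first cuts out $U_s/\!\!/_\eta A$ in $U_s/A_c$. The second becomes $e(\mathfrak n)$ when supports are forgotten.

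Let $\bar\gamma_s$ be the lifted germ of $\bar\gamma$ at $s$, and $\gamma_s$ the germ of $\gamma$. When supports are forgotten, $\kappa^*\bar\gamma_s$ becomes $\bar\gamma(se^u)$. Therefore
$$
\operatorname{Res}_s(\psi_nf)=\int_{U_s/A_c}\rho^+\,\Psi\ \psi_n\,e(R)\ \kappa^*\bar\gamma_s\ \mathrm{Th}(\mu_{\mathbb R}-\eta). \tag{12}
$$
The integrand is supported on the compact set
$$
\Sigma_\eta=(\mathrm{Crit}\times R)\cap\mu_{\mathbb R}^{-1}(\eta),
$$
near which the quotient is an orbifold. The same formula, without $\psi_n$ and $R$, computes $\operatorname{Res}_sf$.

Let $F_s=(V_s\cap Y_{\rm sst})/B$, with the virtual class defined by the equations $\mu:V_s\to N_{\ge0}$.

**Proposition 4.3.**

1. *There is $c>0$, independent of $s$ and $n$, such that $\operatorname{Res}_s(\psi_nf)=0$ unless $\langle\theta,\ell(s)\rangle\ge c\|s\|$.*
2. *We have*
$$
\operatorname{Res}_sf=\int_{[F_s]^{\rm vir}}\rho^+\,\gamma_s\,\Phi\,\vartheta(N)\,\frac{e(V_s)}{e(\mathfrak n)\,e(N_{\ge0})}. \tag{13}
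$$

*Proof.* (1) If the residue is nonzero, then $\Sigma_\eta\ne\varnothing$ for all $\eta$ in the chamber. By properness, there is a point $(x,\xi,r)\in\Sigma_\theta$. It expresses $\theta$ as a strictly positive combination of the weights of its nonzero coordinates.

These weights span $\mathfrak a^\vee_{\mathbb R}$. If $r=0$, this holds because $x$ has trivial stabilizer, by Lemma 4.2. If $r\ne0$, the $\nu_j$ that occur are dependent modulo $\theta$ and the weights occurring in $(x,\xi)$. By general position they span that quotient, and the claim follows.

All these weights are positive on $\ell(s)$, by (6). There are finitely many possible sets of weights, so the inequality holds with a uniform $c$.

(2) Now $R=0$. By Lemma 4.2, $\Sigma_\theta$ lies in $Y_{\rm sst}\times\{0\}$, where $A_c$ acts freely. So we may move $\eta$ to $\theta$ without changing the integral (12). Near $\Sigma_\theta$, Section 2.2 and Lemma 4.1 give
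$$
\kappa^*\bar\gamma_s=\gamma_s\,\frac{\vartheta(N)}{e(N_{\ge0})\,e(N_{<0})}\ \mathrm{Th}(\mu|_{V_s})\ \mathrm{Th}(\xi^*).
$$
The three Thom classes in (12) now act as follows.

- $\mathrm{Th}(\xi^*)$ sets $\xi=0$, with the sign $(-1)^{\dim\Xi}$. This sign cancels $e(\Xi)/e(N_{<0})$.
- $\mathrm{Th}(\mu_{\mathbb R}-\theta)$ cuts out the quotient of the stable part of $V_s$ by $B$. Indeed, by Kempf–Ness and the Iwasawa decomposition, the orbit of a stable point under $\exp(\mathfrak a_{\mathbb R})\exp(\mathfrak n)$ meets $\mu_{\mathbb R}^{-1}(\theta)$ exactly once. The derivative of $\mu_{\mathbb R}$ along the orbit is positive definite there, so the intersection is transverse and positive.
- $\mathrm{Th}(\mu|_{V_s})$ cuts out $[F_s]^{\rm vir}$.

This proves (13). $\square$

### 4.3 Fixed quasimaps

**4.3.1.** The insertion $\mathrm{ev}_0^*\rho$ amounts to inserting $\rho^+$ and requiring the value at $0$ to lie in $V^+$. Consider such a quasimap fixed by $t$ and $\mathbb C^\times_q$.

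Away from $0$ it is constant, with a value $x\in Y_{\rm sst}$ fixed by a unique $s_0\in tH$. In an equivariant trivialization over $\mathbb A^1$, it is $\tau\mapsto\sigma(\tau)x$ for a cocharacter $\sigma$ commuting with $s_0$. The pair $(t,q)$ acts on the fiber at $0$ by $s=s_0q^\sigma$.

After conjugation, $s\in tA$ and $\sigma$ is a cocharacter of $A$. Then $x\in V_s$. The weights of $x$ generate the character lattice of $A$, since $x$ has trivial stabilizer. So $s$ is a corner and $\sigma$ is the cocharacter of §4.2.1. Conversely, any $x\in V_s\cap Y_{\rm sst}$ forces that cocharacter to be integral, and so defines a fixed quasimap.

Isomorphisms between these quasimaps are the gauge transformations $\sigma(\tau)g\sigma(\tau)^{-1}$ that commute with $s_0$ and are regular at $0$. They form the group $P=H^s\ltimes\exp\mathfrak h_{>0}$. Hence the fixed loci are
$$
(V_s\cap Y_{\rm sst})/P,\qquad s\in tA/W. \tag{14}
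$$

**4.3.2.** A weight $w$ gives a line bundle on $\mathbb P^1$ of degree $k=\langle w,\sigma\rangle$, with fibers $w_\infty=w(s_0e^u)$ and $w_0=w(se^u)$. Its cohomology is
$$
H^\bullet(w)=\frac{w_0-q^{-1}w_\infty}{1-q^{-1}} .
$$
This has three consequences.

First, $H^\bullet(w)$ has a fixed part only when $w(s_0)=1$ and $k\ge0$. So the fixed part of the deformation complex is $\mathfrak p\to V_s\to N_{\ge0}$, as for the equations $\mu=0$ in (14).

Second, the symmetric algebra of $H^\bullet(w)^\vee$ has character $\phi(q/w_\infty)/\phi(1/w_0)$. The class $\Gamma_M$ cancels the factors at $\infty$. Including the condition at $0$, what remains is
$$
\phi(-T^\vee M)\,\wedge((V/V^+)^\vee)=\Phi\,\vartheta(N),
$$
evaluated at $se^u$. Here we omit the trivial factors $\wedge(\mathfrak a^\vee)$, and correspondingly $e(\mathfrak a)$ below.

Third, $\det H^\bullet(w+\hbar^{-1}w^{-1})=q^{k^2}\hbar^{k-1}w_\infty^{2k}$. The ratio of determinants in (1) contributes $q^{-k}$. So the square root in (1) equals $\hbar^{\frac14\dim M}J_\sigma(T^{1/2}M)$. By §2.2.2, its product with $z^\sigma\,\mathrm{ev}_\infty^*\gamma=z^\sigma\gamma_{s_0}$ is $\hbar^{\frac14\dim M}\gamma_s$.

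Virtual localization and Riemann–Roch [FG] now give the contribution of (14) to the vertex:
$$
\hbar^{\frac14\dim M}\int_{[(V_s\cap Y_{\rm sst})/P]^{\rm vir}}\rho^+\,\gamma_s\,\Phi\,\vartheta(N)\,\frac{e(V_s)}{e(\mathfrak p/\mathfrak a)\,e(N_{\ge0})}.
$$
The space $F_s$ fibers over (14) with fiber $P/B$. The Euler characteristic of $P/B$ is the order of the stabilizer $W_s$ of $s$ in $W$. So we may integrate over $F_s$ instead, after multiplying by $e(\mathfrak p/\mathfrak b)/|W_s|$. By (13), the contribution equals
$$
\hbar^{\frac14\dim M}\,\frac{\operatorname{Res}_sf}{|W_s|}. \tag{15}
$$

### 4.4 Conclusion

**4.4.1.** Write $z=z_0\varepsilon^{\mathscr L}$, and fix $z_0$. By Proposition 4.3(1), the nonzero terms in (11) are bounded by $C_z(C_1|\varepsilon|^c)^{\|s\|}$, where $C_1$ depends on $z_0$ but not on $n$ or $\varepsilon$. For small $\varepsilon$, this is summable over the corners.

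As $n\to\infty$, we have $\psi_n\to1$ uniformly on compact sets. Dominated convergence gives
$$
\frac1{|W|}\int_{tA_c}f=\frac1{|W|}\sum_s\operatorname{Res}_sf. \tag{16}
$$
By (9), (14) and (15), this is (4).

**4.4.2.** It remains to make the range of $\varepsilon$ uniform in $z_0$. Suppose that $|z_0^d|\le1$ for every degree $d$ of a quasimap.

For the nonzero terms in (16), the point $s_0=sq^{-\sigma}$ is killed by a spanning set of weights of $V$, and so lies in a finite set. Hence $|z_0|^{\ell(s)}$ is bounded on these terms. The series therefore converges locally uniformly for $0<|\varepsilon|<\varepsilon_0$, away from the poles of $\bar\gamma$, with $\varepsilon_0$ independent of $z_0$.

By analytic continuation in $\varepsilon$, (16) holds in this whole range. The points $z_0\varepsilon^{\mathscr L}$ so obtained fill a neighborhood of $0_{\mathscr L}$ in the Kähler torus. Theorem 1 is proved. $\square$
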